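\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Im{\mathop{\rm Im}}
\def\Re{\mathop{\rm Re}}
\def\tr{\mathop{\rm tr}}
\def\bp{\mathbf p}
\def\bq{\mathbf q}
\def\bw{\mathbf w}
\def\bg{\mathbf g}
\def\bh{\mathbf h}
\def\bc{\mathbf c}
\def\bmu{\boldsymbol\mu}
\def\bnu{\boldsymbol\nu}
\def\qed{\hfill$\Box$\vspace{.1in}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{Wiman's problem for strictly non-real functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be meromorphic in the plane, with only real poles, and not a constant multiple of a real function. Suppose that $f$ and $f^{(k)}$ have only real zeros, for a single $k\ge 2$. It is shown, with no growth hypothesis, that $f$ is an exponential or belongs to one explicit family of infinite order, unless $f$ is exponentially close to a polynomial in a half-plane. This last class is not classified. A version with arbitrary poles is also proved, and the entire $f$ for which $f$, $f^{(k)}$ and $f^{(l)}$ have only real zeros are completely determined for $2\le k\le l-2$.
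\end{abstract}

\section{Introduction}

For $f$ meromorphic in the plane write $f^*(z)=\overline{f(\bar z)}$. Then $f$ is called real if $f^*=f$, and strictly non-real if $f^*/f$ is non-constant. Every $f\not\equiv0$ is either strictly non-real or a constant multiple of a real function. The Laguerre-P\'olya class $LP$ is the closure, under locally uniform convergence, of the real polynomials with only real zeros. For real entire functions, Wiman's conjecture and its extension to higher derivatives are known in full.

\begin{thm}[\cite{SS,EH,BEL,La1}]\label{thmA}
Let $k\ge2$. If $f$ is a real transcendental entire function and $f$ and $f^{(k)}$ have only real zeros, then $f\in LP$.
\end{thm}

The classical result in the strictly non-real case, due to Hellerstein, Shen and Williamson, requires three consecutive derivatives. Below, $Z=az+b$ with $a,b\in\R$ and $a\neq0$, while $\alpha,\beta\in\C\setminus\{0\}$.

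\begin{thm}[\cite{HSW}]\label{thmB}
Let $f$ be a strictly non-real meromorphic function with only real poles. Then $f$, $f'$ and $f''$ have only real zeros if and only if $f$ has one of the forms
$$
\begin{array}{ll}
{\rm (I)}\ \ \alpha e^{\beta z}, & {\rm (IV)}\ \ \alpha\exp\big(K(iZ-e^{iZ})\big),\quad K\le-1/4,\\[3pt]
{\rm (II)}\ \ \alpha(e^{iZ}-1),\qquad & {\rm (V)}\ \ \alpha\exp(-2iZ-2e^{2iZ})/\sin^2Z,\\[3pt]
{\rm (III)}\ \ \alpha\exp(e^{iZ}), & {\rm (VI)}\ \ \alpha/(e^{iZ}-1).
\end{array}
$$
\end{thm}

Langley took up the problem of determining these functions when nothing is assumed about $f'$, and solved it for finite lower order.

\begin{thm}[\cite{La4}]\label{thmC}
Let $f$ be a strictly non-real meromorphic function of finite lower order, such that $f$ and $f''$ have only real zeros and poles. Then $f$ has one of the forms
$$
\alpha e^{\beta z},\qquad e^{iaz}(T'\sin Z-T\cos Z),\qquad T/(e^{2iZ}-1),
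$$
where $T$ is a polynomial of degree at most $1$ whose zeros are zeros of $\sin Z$.
\end{thm}

For infinite lower order, \cite{La4} gives growth estimates such as $T(r,f'/f)=O(r\log r)$. The problem itself has remained open, apart from special cases such as that in which $f''/f$ is real \cite{La3}. If the poles are unrestricted then many more derivatives have been needed: all of them in the work of Hinkkanen \cite{Hin}, and those of orders $0,\dots,9$ in \cite{La4}.

This paper treats $f$ and a single derivative $f^{(k)}$, with no restriction on growth. Let $H$ be the open upper half-plane. Say that $f$ is \emph{$k$-flat in $H$} if there exist $\tau,Y>0$ with
\begin{equation}\label{flat}
|f^{(k)}(z)/f(z)|\le e^{-\tau\Im z}\quad\hbox{for}\quad \Im z>Y,
\end{equation}
and \emph{$k$-flat in $-H$} if $f^*$ is $k$-flat in $H$. By Lemma \ref{flatlem} below, flatness forces $f$ to be exponentially close to a non-zero polynomial of degree less than $k$ along every vertical ray of the half-plane concerned.

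\begin{thm}\label{thm1}
Let $k\ge2$ and let $f$ be a strictly non-real meromorphic function in the plane, with only real poles, such that $f$ and $f^{(k)}$ have only real zeros. Then one of the following holds:\\
(a) $f$ has the form {\rm (I)};\\
(b) $k=2$ and $f$ has the form {\rm (IV)};\\
(c) $f$ is $k$-flat in exactly one of $H$ and $-H$.
\end{thm}

Theorems \ref{thmA} and \ref{thm1} together settle Wiman's problem for every entire function, real or not, which is not asymptotic to a non-zero polynomial along either half of the imaginary axis. They fall short of a complete classification, because the functions in (c) are not determined here. This class is not empty. For $k=2$ it contains (II), (III), (V) and (VI), and for every $k\ge2$ it contains
\begin{equation}\label{bessel}
f(z)=\int_0^z(z-t)^{k-1}t^{k-1}e^{2it}\,dt ,\qquad f^{(k)}(z)=(k-1)!\,z^{k-1}e^{2iz}.
\end{equation}
Here $f$ has only real zeros since, by Poisson's integral, it is a constant multiple of $e^{iz}z^{k-1/2}J_{k-1/2}(z)$. The case $k=2$ of (\ref{bessel}) appears in \cite{La4}.

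The method also applies with no hypothesis on the poles.

\begin{thm}\label{thm2}
Let $k\ge2$ and let $f$ be a strictly non-real meromorphic function in the plane such that $f$ and $f^{(k)}$ have only real zeros. Assume that $f$ is $k$-flat in neither $H$ nor $-H$. If $k\ge3$ then $f'/f$ is a rational function. If $k=2$ then there is a M\"obius transformation mapping $F^*$ to $F$, where $F=z-f/f'$.
\end{thm}

For entire functions one further derivative removes the exceptional case altogether.

\begin{thm}\label{thm3}
Let $2\le k\le l-2$ and let $f$ be a transcendental entire function. Then $f$, $f^{(k)}$ and $f^{(l)}$ have only real zeros if and only if $f$ is a constant multiple of a function in $LP$, or has the form {\rm (I)} or {\rm (II)}.
\end{thm}

By (\ref{bessel}), the hypothesis on $f^{(l)}$ cannot be omitted for any $k\ge2$.

The proofs use the auxiliary functions $(f'/f)p-p'$ of Frank's method \cite{Fr}, where $p$ is a polynomial of degree less than $k$. These were applied to questions on real zeros in \cite{La1}. For $k=2$ their quotient is the Newton function $F$, as noted in \cite[\S13]{La2}. When $f$ is real, the established arguments study the components of $F^{-1}(H)$ and rely on $F$ mapping $\R$ into $\R\cup\{\infty\}$, which is no longer available.

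The substitute is that the Wronskian of the auxiliary functions has only real zeros. For spaces of polynomials this condition forces the space to be real, by the theorems of Eremenko and Gabrielov \cite{EG} and of Mukhin, Tarasov and Varchenko \cite{MTV} on the B.\ and M.\ Shapiro conjecture. The transcendental analogue needed here is derived directly from the maximum principle, and the necessary growth estimates come from a normal family.

\section{Preliminaries}

Throughout, $z=x+iy$, and $C$ denotes a positive constant which may change from line to line. Hyperbolic distances in $H$ refer to the metric $|dz|/y$.

\begin{definition}\label{def1}
For $k\ge2$ let $\mathcal F_k$ be the class of functions $f$ meromorphic in $H$ such that $f$ and $f^{(k)}$ have no zeros there. For $f\in\mathcal F_k$ set
$$
L=\frac{f'}f,\qquad A=\frac{f^{(k)}}f,\qquad u=\log(y^k|A|),\qquad u^-=\max\{-u,0\}.
$$
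\end{definition}

Thus $u$ is continuous with values in $(-\infty,+\infty]$, and $A$ has a pole of multiplicity exactly $k$ at each pole of $f$. The class $\mathcal F_k$ is preserved by the substitutions $z\mapsto x_0+y_0z$ with $x_0\in\R$ and $y_0>0$, under which $y|L|$ and $u$ are invariant.

The first lemma is due to Schwick \cite{Sch} for analytic functions and to Bergweiler and Langley in general.

\begin{lem}[\cite{BL}]\label{normal}
The family $\{f'/f:f\in\mathcal F_k\}$ is normal in $H$.
\end{lem}

\begin{lem}[\cite{La4,LO}]\label{order}
Let $f$ be a non-constant meromorphic function in the plane with only real zeros and poles, such that $f^{(k)}$ has only real zeros for some $k\ge2$, and let $L=f'/f$. If $P_0,P_1,P_2$ are polynomials and $\Phi=P_0+P_1L+P_2L^*$ is entire, then $\Phi$ has order at most $1$.
\end{lem}
\textit{Proof.} By \cite[Lemma 2.2]{La4}, the Tsuji characteristics of $L$ and $L^*$ in $H$ are $O(\log r)$. The same then holds for $\Phi$ and $\Phi^*$. The lemma of Levin and Ostrovskii \cite[Lemma 2.3]{La4} gives $T(r,\Phi)=O(r\log r)$.
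\qed

\begin{lem}\label{flatlem}
Let $f$ be $k$-flat in $H$. Then there exist $\sigma>0$ and a polynomial $p\not\equiv0$ of degree less than $k$ such that
$$
f(z)=p(z)+O(e^{-\sigma y})\quad\hbox{and}\quad f^{(k)}(z)=O(e^{-\sigma y})
$$
as $y\to+\infty$, uniformly for bounded $x$.
\end{lem}
\textit{Proof.} By (\ref{flat}), $f$ has no poles for $y>Y$. Let $P_z(t)$ be the Taylor polynomial of $f$ about $z$ of degree $k-1$. Then
$$
\frac{\partial P_z(t)}{\partial z}=\frac{f^{(k)}(z)}{f(z)}\,P_z(z)\,\frac{(t-z)^{k-1}}{(k-1)!}.
$$
Hence the coefficient vector of $P_z$ is a non-trivial solution of a linear system whose matrix has norm $O(|z|^{2k}e^{-\tau y})$. By Gronwall's inequality, applied in both directions, this vector tends to a non-zero limit along each vertical ray, with error $O(e^{-\tau y/2})$. Integration along horizontal segments shows that the limit is independent of the ray and that the estimate is uniform for bounded $x$. Now use $f(z)=P_z(z)$ and (\ref{flat}).
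\qed

\section{Functions without zeros in a half-plane}

\begin{lem}\label{lemA1}
There exists $C$, depending only on $k$, such that every $f\in\mathcal F_k$ satisfies
\begin{equation}\label{Lbound}
y|L|\le C\max\{1,e^{u/k}\}
\end{equation}
in $H$, away from the poles of $f$. Moreover, for each $t\in\R$ there exists $\delta=\delta(k,t)>0$ with the following property: if $f\in\mathcal F_k$ and $u(z_2)=t$, then $u\ge t-1$ at all points within hyperbolic distance $\delta$ of $z_2$.
\end{lem}
\textit{Proof.} With $G=1/L$ and $T_m=G^mf^{(m)}/f$, differentiation gives $T_1=1$ and $T_{m+1}=(1-mG')T_m+GT_m'$. Therefore
\begin{equation}\label{Tk}
\frac A{L^k}=\prod_{m=1}^{k-1}(1-mG')+G\,\Pi[G],
\end{equation}
where $\Pi[G]$ is a fixed polynomial in $G$ and its derivatives.

If (\ref{Lbound}) fails then, by invariance, there exist $f_n\in\mathcal F_k$ with $L_n(i)\to\infty$ and $A_n(i)/L_n(i)^k\to0$. By Lemma \ref{normal} it may be assumed that $G_n=1/L_n$ converges uniformly near $i$ to an analytic function $G_0$ with $G_0(i)=0$. If $G_0\not\equiv0$ then, by Hurwitz' theorem, $G_n$ has a zero $z_n\to i$. This is a pole of $f_n$, so that $G_n'(z_n)<0$. Thus $G_0'(i)\le0$ in either case, and (\ref{Tk}) shows that $A_n(i)/L_n(i)^k$ has a limit which is at least $1$. This is a contradiction.

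If the second assertion fails then there exist $f_n\in\mathcal F_k$ and $z_n\to i$ with $u_n(i)=t$ and $u_n(z_n)<t-1$. The values $L_n(i)$ are bounded, by (\ref{Lbound}). Hence, after passing to a subsequence, $L_n$ converges uniformly near $i$ to an analytic function. So does $A_n$, which is a differential polynomial in $L_n$. This gives $u_n(z_n)\to t$, again a contradiction.
\qed

The next lemma is an estimate of Schottky type (compare \cite[Ch.\ 6]{Hay}).

\begin{lem}\label{lemA2}
For each $t\in\R$ there exists $C_t$, depending only on $k$ and $t$, such that if $f\in\mathcal F_k$ and $u(z_1)\ge t$ then
\begin{equation}\label{schottky}
t-u(z_0)\le C_t\,\frac{|z_0-\bar z_1|^2}{y_0y_1}\quad\hbox{for all $z_0\in H$},
\end{equation}
where $y_j=\Im z_j$.
\end{lem}
\textit{Proof.} Assume that $u(z_0)<t$, and use the coordinate
$$
\zeta=\frac{z-z_0}{z-\bar z_0},\qquad 1-|\zeta|^2=\frac{4yy_0}{|z-\bar z_0|^2}.
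$$
Let $|\zeta|<r$ be the largest disc about $\zeta=0$ on which $u<t$. Then $r\le|\zeta(z_1)|<1$, and $u=t$ at some point $\zeta_2$ with $|\zeta_2|=r$. On this disc $A$ has no zeros or poles, and
$$
h=t-u+k\log\frac{1-|\zeta|^2}{1-r^2}=-\log|A|-2k\log|z-\bar z_0|+{\rm constant}
$$
is positive and harmonic.

Let $\delta$ be as in Lemma \ref{lemA1}. If $\zeta_2$ lies within hyperbolic distance $\delta$ of $0$ then $t-u(z_0)\le1$, which suffices since $|z_0-\bar z_1|^2\ge4y_0y_1$. Otherwise let $\zeta_3$ be the point of the segment $[0,\zeta_2]$ at hyperbolic distance $\delta$ from $\zeta_2$. The formula
$$
\delta=\int_{|\zeta_3|}^r\frac{2\,ds}{1-s^2}
$$
gives
$$
r-|\zeta_3|\ge\frac{\delta(1-r^2)}2,\qquad \log\frac{1-|\zeta_3|^2}{1-r^2}\le\delta .
$$
Thus $h(\zeta_3)\le1+k\delta$ by Lemma \ref{lemA1}, and Harnack's inequality yields
$$
t-u(z_0)\le h(0)\le\frac{r+|\zeta_3|}{r-|\zeta_3|}\,h(\zeta_3)\le\frac{4(1+k\delta)}{\delta(1-|\zeta(z_1)|^2)},
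$$
which is (\ref{schottky}).
\qed

\begin{lem}\label{lemA3}
Let $f\in\mathcal F_k$. Then $u^-(z)\le C|z+i|^2/y$ on $H$. Moreover, either $f$ is $k$-flat in $H$, or $u^-(z)=o(|z|)$ as $z\to\infty$ in every sector $\varepsilon<\arg z<\pi-\varepsilon$ with $\varepsilon>0$.
\end{lem}
\textit{Proof.} The first assertion is Lemma \ref{lemA2} with $z_1=i$ and $t=\min\{u(i),0\}$.

Suppose that there are points $z_1$ with $u(z_1)\ge0$ and $y_1$ arbitrarily large. Then (\ref{schottky}) with $t=0$ gives, in the sector,
$$
\limsup_{z\to\infty}\frac{u^-(z)}{|z|}\le\frac{C_0}{y_1\sin\varepsilon},
$$
and the right-hand side is arbitrarily small.

In the remaining case there exists $Y\ge1$ with $u<0$ for $y>Y$, and $-\log|A|$ is positive and harmonic in this half-plane. By the Herglotz representation it equals $\tau(y-Y)+h$, where $\tau\ge0$ and $h$ is the Poisson integral of a positive measure, so that $h\ge0$ and $h(z)=o(|z|)$ in sectors. If $\tau>0$ then $f$ is $k$-flat in $H$. If $\tau=0$ then $u^-\le h$ for $y>Y$.
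\qed

\begin{lem}\label{lemA4}
Let $k,l\ge2$ and let $f$ be a strictly non-real meromorphic function with only real zeros and poles, such that $f^{(k)}$ and $f^{(l)}$ have only real zeros. Then $f$ cannot be both $k$-flat in $H$ and $l$-flat in $-H$.
\end{lem}
\textit{Proof.} Otherwise (\ref{Lbound}), applied to $f$ and $f^*$, shows that $L(z)\to0$ as $|y|\to\infty$, uniformly in $x$. The function $L-L^*$ is entire, because the poles of $L$ are real and simple with integer residues, and it has order at most $1$ by Lemma \ref{order}. It is bounded outside a horizontal strip, and therefore in the plane, by the Phragm\'en-Lindel\"of principle. Hence $L-L^*\equiv0$ and $f^*/f$ is constant, a contradiction.
\qed

\section{Matrices whose derivative has rank one}\label{matrices}

For a matrix function $\Gamma$, the operations $\overline\Gamma$ and $\Gamma^*(z)=\overline{\Gamma(\bar z)}$ are performed entry by entry, with no transposition. For column vectors $\bmu,\bnu$,
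\begin{equation}\label{trace}
\tr(N\overline N)=|\bnu^T\overline\bmu|^2\ge0\quad\hbox{if}\quad N=\bmu\bnu^T.
\end{equation}

\begin{lem}\label{lemB1}
Let $\Gamma$ be an analytic $k\times k$ matrix function on a domain, such that $\Gamma'$ has rank at most $1$ at every point. Then $\log|\det(I+\Gamma\overline\Gamma)|$ is subharmonic or identically $-\infty$.
\end{lem}
\textit{Proof.} The determinant is real, since $\det(I+\Gamma\overline\Gamma)=\det(I+\overline\Gamma\Gamma)$. Where it is non-zero set $P=(I+\Gamma\overline\Gamma)^{-1}$. Then
$$
\partial\log|\det(I+\Gamma\overline\Gamma)|=\tr(P\Gamma'\overline\Gamma),\qquad \bar\partial P=-P\,\Gamma\,\overline{\Gamma'}P .
$$
Since $I-\overline\Gamma P\Gamma=(I+\overline\Gamma\Gamma)^{-1}=\overline P$, it follows that
$$
\bar\partial\partial\log|\det(I+\Gamma\overline\Gamma)|
=\tr\big(P\Gamma'(I-\overline\Gamma P\Gamma)\overline{\Gamma'}\big)
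=\tr\big(P\Gamma'\,\overline{P\Gamma'}\big).
$$
This is non-negative by (\ref{trace}). At zeros of the determinant the function is upper semi-continuous and equal to $-\infty$, so that the sub-mean value property is trivial.
\qed

\begin{prop}\label{prop1}
Let $\Gamma$ be a $k\times k$ matrix of functions meromorphic in the plane, with only real poles, such that:\\
(i) $\Gamma\Gamma^*=I$;\\
(ii) $\Gamma'$ has rank at most $1$;\\
(iii) $\log^+\|\Gamma(z)\|\le C(1+|z|)^2/|y|$ for $y\neq0$;\\
(iv) $\log^+\|\Gamma(re^{i\theta})\|=o(r)$ as $r\to\infty$, for each $\theta$ with $\sin\theta\ne0$.\\
Then $\tr(\Gamma'\,\overline{\Gamma'})\equiv0$.
\end{prop}
\textit{Proof.} Let $\Omega$ be the complement in $\C$ of the set of poles. Fix $s>0$ and set
$$
V=\log|\det(I+s\Gamma\overline\Gamma)|-k\log(1+s).
$$
Then $V=0$ on $\Omega\cap\R$ by (i), and $V$ is subharmonic in $\Omega$, by Lemma \ref{lemB1} applied to $\sqrt s\,\Gamma$. Also $V^+\le C(1+\log^+\|\Gamma\|)$.

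Let $r$ be large with $\pm r\in\Omega$, and let $U$ be the harmonic function on the half-disc $\{z\in H:|z|<r\}$ which equals $V^+$ on the semicircle and vanishes on the diameter. Near each of the finitely many poles $x_j\in(-r,r)$, the function $V^+$ is $O(\log(1/|z-x_j|))$. The harmonic function
$$
B(z)=\sum_j\Re\left[\left(\frac{z-x_j}i\right)^{-1/2}\right]
$$
is at least $\sum_j|2(z-x_j)|^{-1/2}$ on $H$. The maximum principle therefore gives $V\le U+\varepsilon B$ for every $\varepsilon>0$, and so $V\le U$. The Poisson formula for the half-disc now yields, for $z\in H$ and $r\ge2|z|$,
$$
V(z)\le\frac{32\,y}{\pi}\int_0^\pi\frac{V^+(re^{i\theta})\sin\theta}r\,d\theta .
$$
By (iii) and (iv), the integrand is uniformly bounded and tends pointwise to $0$ as $r\to\infty$. Hence $V\le0$ in $H$, and in the same way $V\le0$ in $-H$.

Thus $V$ attains its maximum at interior points of the domain $\Omega$, namely its real points, and so $V\equiv0$. By continuity $\det(I+s\Gamma\overline\Gamma)=(1+s)^k$ on $\Omega$, and this holds for every $s>0$. Comparing coefficients of $s$ gives $\tr(\Gamma\overline\Gamma)\equiv k$. Applying $\bar\partial\partial$ completes the proof.
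\qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}: first steps}\label{first}

Let $f$ satisfy the hypotheses of Theorem \ref{thm2}. Then $f$ is not a polynomial, and $f$ and $f^*$ belong to $\mathcal F_k$. Define $L$ and $A$ throughout the plane by the formulas of Definition \ref{def1}, and write $M=L^*$, so that $L\not\equiv M$.

For a column vector $\bw$ of $k$ functions let $\Psi[\bw]$ be the matrix with columns $\bw,\bw',\dots,\bw^{(k-1)}$. By Leibniz' rule, for a scalar function $\phi\not\equiv0$,
\begin{equation}\label{gauge}
\Psi[\phi\bw]=\Psi[\bw]\,\Delta_\phi,\qquad \det\Delta_\phi=\phi^k,
\end{equation}
where the triangular matrix $\Delta_\phi$ depends only on $\phi$. Now set
$$
\bp=(1,z,\dots,z^{k-1})^T,\qquad \bw=L\bp-\bp'=-f\cdot(\bp/f)'.
$$
The usual rules for Wronskians give
\begin{equation}\label{wr}
\det\Psi[\bw]=\frac{(-1)^k}f\,W(f,1,z,\dots,z^{k-1})=c_kA,\qquad c_k=\prod_{m=0}^{k-1}m!\,.
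\end{equation}

At a real point $A$ and $A^*$ have the same order. Off the real axis they have no zeros, and their poles have multiplicity $k$. Hence there is a function $E$, meromorphic in the plane, with
\begin{equation}\label{Edef}
E^k=A/A^*.
\end{equation}
Since $|E|=1$ on $\R$, it satisfies $EE^*=1$. Define
$$
\Gamma=\Psi[\bw]\,\Psi[E\bw^*]^{-1}.
$$

\begin{lem}\label{lemC1}
The matrix $\Gamma$ has determinant $1$ and satisfies the hypotheses of Proposition \ref{prop1}.
\end{lem}
\textit{Proof.} The determinant is $1$ by (\ref{gauge}), (\ref{wr}) and (\ref{Edef}). By (\ref{gauge}), $\Gamma$ is unchanged if $\bw$ and $E\bw^*$ are multiplied by the same scalar function. Multiplying by $E^*=1/E$ gives
$$
\Gamma=\Psi[E^*\bw]\,\Psi[\bw^*]^{-1}=(\Gamma^*)^{-1},
$$
which is (i).

Next choose $\phi$ analytic in $H$ with $\phi^k=1/A$, and set
$$
\bg=\phi\bw,\qquad \bh=\phi E\bw^* .
$$
The vector $\bg$ is analytic in $H$, because $\phi$ vanishes at the simple poles of $L$. Since $(\phi E)^k=1/A^*$, the vector $\bh$ arises from $f^*$ in the same way as $\bg$ from $f$. Moreover,
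\begin{equation}\label{gh}
\Gamma=\Psi[\bg]\,\Psi[\bh]^{-1},\qquad \det\Psi[\bg]=\det\Psi[\bh]=c_k .
\end{equation}
So $\Gamma$ is analytic in $H$, and by (i) also in $-H$.

By (\ref{gh}), $\Gamma\bh^{(m)}=\bg^{(m)}$ for $0\le m\le k-1$. Differentiating gives $\Gamma'\bh^{(m)}=0$ for $0\le m\le k-2$. Therefore, in $H$,
\begin{equation}\label{rank}
\Gamma'=\bmu\bnu^T,
\end{equation}
where $\bmu=\Gamma'\bh^{(k-1)}$ and $\bnu^T$ is the last row of $\Psi[\bh]^{-1}$. This proves (ii), by analytic continuation.

Finally, $|\phi|=ye^{-u/k}$, and so (\ref{Lbound}) gives
$$
\|\bg(z)\|\le C(1+|z|)^k\exp(u^-(z)/k)\qquad(z\in H).
$$
The same bound holds for $\bh$, with $u$ replaced by the corresponding function $u_*$ for $f^*$. Cauchy's estimates on the disc $D_z$ of centre $z$ and radius $y/2$, together with (\ref{gh}), yield
$$
\log^+\|\Gamma(z)\|\le C\Big(\log(2+|z|)+\log^+\frac1y+\sup_{D_z}(u^-+u_*^-)\Big).
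$$
Neither $f$ nor $f^*$ is $k$-flat in $H$, so Lemma \ref{lemA3} gives (iii) and (iv) in $H$. They follow in $-H$ because $\Gamma(\bar z)=\overline{\Gamma(z)}^{\,-1}$ and $\det\Gamma=1$.
\qed

\begin{lem}\label{lemC2}
The matrix $\Gamma$ is constant.
\end{lem}
\textit{Proof.} Proposition \ref{prop1}, (\ref{trace}) and (\ref{rank}) show that $\bnu^T\overline\bmu\equiv0$ in $H$. Applying $\partial$ repeatedly gives $(\bnu^{(m)})^T\overline\bmu\equiv0$ for every $m$. Fix $z_0\in H$ and let $\bc=\overline{\bmu(z_0)}$. Then $\bnu^T\bc$ vanishes to infinite order at $z_0$, and so identically. By the definition of $\bnu$, this means that
$$
\bc=\sum_{m=0}^{k-2}\lambda_m\bh^{(m)}
$$
with analytic coefficients $\lambda_m$. If $\bc\ne0$, let $n$ be the largest index with $\lambda_n\not\equiv0$. Differentiation produces a linear relation among $\bh,\dots,\bh^{(n+1)}$ in which $\bh^{(n+1)}$ has coefficient $\lambda_n$. Since $n+1\le k-1$, this contradicts (\ref{gh}). Thus $\bmu\equiv0$ and $\Gamma'\equiv0$.
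\qed

The first column of $\Psi[\bw]=\Gamma\,\Psi[E\bw^*]$ now gives the identity
\begin{equation}\label{main}
L\bp-\bp'=E\,(M\bq-\bq'),\qquad \bq=\Gamma\bp,
\end{equation}
in which the entries of $\bq$ are polynomials of degree less than $k$.

\section{Completion of the proof of Theorem \ref{thm2}}\label{compl2}

If $k=2$ then $\bw=(L,zL-1)^T$, and the quotient of the entries is $F=z-f/f'$. The required M\"obius transformation is supplied by $\bw=E\,\Gamma\bw^*$. For $k\ge3$ the theorem is contained in the following lemma, which uses exterior products in $\C^k$.

\begin{lem}\label{lemD1}
For every $k\ge2$ the product $\bp\wedge\bq$ does not vanish identically. If $k\ge3$ then $E$ and $L$ are rational functions.
\end{lem}
\textit{Proof.} If $\bp\wedge\bq\equiv0$ then $\bq=\lambda\bp$, where $\lambda$ is the first entry of $\bq$. The last entry $\lambda z^{k-1}$ has degree less than $k$, so $\lambda$ is constant. Since $\bp$ and $\bp'$ are linearly independent, (\ref{main}) gives $\lambda E=1$ and $L=M$, a contradiction.

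Now let $k\ge3$. Multiplying (\ref{main}) by $\bp\wedge\bq$ gives
$$
\bp\wedge\bq\wedge\bp'=E\,\bp\wedge\bq\wedge\bq' .
$$
If both sides vanished identically then, near a point where $\bp\wedge\bq\neq0$, the plane spanned by $\bp$ and $\bq$ would contain $\bp'$ and $\bq'$. It would then contain $\bp''$, which is impossible because $\bp,\bp',\bp''$ are linearly independent. Hence $E$ is rational. Multiplying (\ref{main}) by $\bq$ gives
\begin{equation}\label{Lform}
L\,\bp\wedge\bq=\bp'\wedge\bq+E\,\bq\wedge\bq',
\end{equation}
and so $L$ is rational.
\qed

\section{Completion of the proof of Theorem \ref{thm1}}

Let $f$ satisfy the hypotheses of Theorem \ref{thm1}. By Lemma \ref{lemA4}, $f$ is not $k$-flat in both half-planes. It may therefore be assumed that $f$ is $k$-flat in neither, so that \S\ref{first} and \S\ref{compl2} apply. Since the poles of $f$ are real, $L-M$ is entire and $E$ is an entire function without zeros.

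\begin{lem}\label{lemE1}
If $E$ is constant then $f$ has the form {\rm (I)}.
\end{lem}
\textit{Proof.} Let $\mathcal P$ be the space of polynomials of degree less than $k$, and let $D=L-M\not\equiv0$. Subtracting $M\bp-\bp'$ from both sides of (\ref{main}) shows that there is a linear map $\Lambda:\mathcal P\to\mathcal P$ with
$$
Dp=M\cdot\Lambda p-(\Lambda p)'\qquad(p\in\mathcal P).
$$
This map is injective, and so bijective. Put $p_m=\Lambda^{-1}(z^m)$, so that
$$
Dp_m=Mz^m-mz^{m-1}\qquad(0\le m\le k-1).
$$
The cases $m=0$ and $m=1$ give $M=Dp_0$ and $D(zp_0-p_1)=1$. Since $D$ is entire it must be constant. The case $m=k-1$ now reads
$$
p_{k-1}=p_0z^{k-1}-(k-1)z^{k-2}/D,
$$
which forces $p_0$ to be constant. Hence $M$ and $L$ are constant.
\qed

If $k\ge3$ then $E$ is rational by Lemma \ref{lemD1}, and so constant, which gives (a). It remains to prove the following.

\begin{lem}\label{lemE2}
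If $k=2$ and $E$ is non-constant then $f$ has the form {\rm (IV)}.
\end{lem}
\textit{Proof.} Formula (\ref{Lform}) holds for $k=2$ also. Since $\det(\bq,\bq')=\det\Gamma=1$, it becomes
$$
SL=T+E,
$$
where $S=\det(\bp,\bq)\not\equiv0$ and $T=\det(\bp',\bq)$ are polynomials and $\deg T\le1$. By Lemma \ref{order}, $E$ has order at most $1$. Because $E$ has no zeros and $|E|=1$ on $\R$, it follows that $E=e^{i(az+b_0)}$ with $a,b_0\in\R$ and $a\ne0$.

Write $L=R+\xi$, where $R=T/S$ and $\xi=E/S$. Then
\begin{equation}\label{Aquad}
A=L'+L^2=\xi^2+\Big(2R+ia-\frac{S'}S\Big)\xi+R'+R^2 .
\end{equation}
Both sides of $A=E^2A^*$ are polynomials in $E$ with rational coefficients. Comparing the terms free of $E$ gives
\begin{equation}\label{Rrel}
R'+R^2=1/(S^*)^2 .
\end{equation}

Suppose first that $S$ is non-constant. Then $R(\infty)$ is finite, and (\ref{Rrel}) forces $R(\infty)=0$. Regarded as a quadratic in $\xi$, the right-hand side of (\ref{Aquad}) therefore has a root $X(z)$ which is analytic at infinity, with $X(\infty)=-ia\neq0$. The function $\xi/X$ has an essential singularity at infinity, near which it omits $0$ and $\infty$. By Picard's theorem it has a sequence of $1$-points tending to infinity, and these are zeros of $A$. Only finitely many of them are real, since $\xi(x)\to0$ as $x\to\pm\infty$. This is a contradiction.

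Hence $S$ is constant. By (\ref{Rrel}) the polynomial $R$ is also constant, and $|\xi|=|R|\ne0$ on $\R$. Now (\ref{Aquad}) factorises as
$$
A=(\xi+Rt)(\xi+R/t),\qquad t+\frac1t=2+\frac{ia}R .
$$
The zeros of $A$ are all real only if $|t|=1$, that is, only if $ia/R\in[-4,0)$. Thus $R=iaK$ with $K\le-1/4$, and $L=iaK(1-e^{i(az+b)})$ for some real $b$. Integration gives (IV).
\qed

\section{Proof of Theorem \ref{thm3}}

All derivatives of the listed functions have only real zeros. For the converse, by Theorem \ref{thmA}, it may be assumed that $f$ is strictly non-real and not of the form (I).

Since $l\ge4$, Theorem \ref{thm1} shows that $f$ is $l$-flat in one half-plane. This excludes (IV), for which $f^{(l)}/f$ is a polynomial of degree $l$ in $e^{iZ}$ with non-zero constant term. A second application of Theorem \ref{thm1} shows that $f$ is $k$-flat in one half-plane, which may be taken to be $H$, after replacing $f$ by $f^*$ if necessary. By Lemma \ref{flatlem}, $g=f^{(k)}$ satisfies
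\begin{equation}\label{decay}
g(z)\to0\quad\hbox{as $y\to+\infty$, uniformly for bounded $x$.}
\end{equation}

Let $n=l-k\ge2$. Then $g$ and $g^{(n)}$ have only real zeros, so Theorems \ref{thmA} and \ref{thm1} apply to $g$. Three of the possibilities conflict with (\ref{decay}). If $g$ is a constant multiple of a function in $LP$ then $|g(iy)|$ is positive and non-decreasing for $y>0$. If $g$ has the form (IV) then $g$ is unbounded on the half-strip $|x|\le2\pi/|a|$, $y>0$. If $g$ is $n$-flat in $H$ then $g$ is asymptotic there to a non-zero polynomial, by Lemma \ref{flatlem}.

Suppose next that $g$ is $n$-flat in $-H$. By Lemma \ref{flatlem} and $k$ integrations, $g$ and $f$ are exponentially close on the negative imaginary axis to $p^{(k)}$ and $p$ respectively, for some polynomial $p$ with $p^{(k)}\not\equiv0$. Hence
$$
\frac{f^{(l)}}f=\frac{g^{(n)}}g\cdot\frac gf
$$
tends to $0$ exponentially along this ray. By Lemma \ref{lemA3}, $f$ is $l$-flat in $-H$, and this contradicts Lemma \ref{lemA4}.

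Therefore $g$ has the form (I), and $f=p+\alpha e^{\beta z}$ with $p\not\equiv0$ a polynomial and $\alpha\beta\neq0$. Since $f$ is strictly non-real, of order $1$, and has only real zeros, $f^*/f=e^{\lambda z+\kappa}$ with $\lambda\ne0$. Comparing exponentials in
$$
p^*+\bar\alpha e^{\bar\beta z}=e^{\lambda z+\kappa}\big(p+\alpha e^{\beta z}\big)
$$
gives $\lambda=\bar\beta=-\beta$ and $p^*=\alpha e^\kappa$. Thus $\beta$ is purely imaginary and $p$ is constant. The zeros of $f$ being real, $|p|=|\alpha|$, and $f$ has the form (II).
\qed

\section{Concluding remarks}

Alternative (c) of Theorem \ref{thm1} is asymmetric, and so cannot occur when $|f^{(k)}/f|$ is invariant under $z\mapsto\bar z$ or under $z\mapsto-z$. This has two consequences. First, if $f$ is as in Theorem \ref{thm1} and $f^{(k)}/f$ is a constant multiple of a real function, then $f$ has the form (I). For real $f''/f$ this was proved in \cite[Theorem 1.3]{La3}. Second, Theorem \ref{thmA} needs no reality hypothesis for even or odd functions: a transcendental entire $f$ which is even or odd, and for which $ff^{(k)}$ has only real zeros, is a constant multiple of a function in $LP$.

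The exclusion of flat functions in Theorem \ref{thm2} is necessary. For $f(z)=\exp(e^{iz})$ the Newton function is $F(z)=z+ie^{-iz}$, and $(F^*)'/F'=e^{iz}$. If $F^*$ were a M\"obius transform of $F$ then $e^{iz}$ would be a non-constant rational function of $F$, which it is not. For this $f$ the matrix $\Gamma$ is non-constant, and it is hypothesis (iv) of Proposition \ref{prop1} that fails.

For $k=2$, the flat functions of finite lower order in Theorem \ref{thm1} are given by Theorem \ref{thmC}. Whether (III) and (V) are the only ones of infinite lower order remains open.

\end{document}
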